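\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\SJ}{\operatorname{SJ}}

\title{A short proof that the class $\SJ$ is not\\ countably recognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brescia, Di Siena, Ingrosso and Trombetti have shown that the class $\SJ$,
formed by the groups with a general abelian series of subnormal subgroups, is
not countably recognizable. We give a short, self-contained proof. Our
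counterexample is a Cartesian power of a single $\SJ$-group, taken modulo the
elements of countable support.
\end{abstract}

\section{Introduction}

A class of groups $\mathfrak X$ is \emph{countably recognizable} when each
group outside $\mathfrak X$ has a countable subgroup outside $\mathfrak X$.
The systematic study of such classes goes back to Baer \cite{Baer}. They
include the soluble groups, the nilpotent groups, and many classes defined by
rank conditions \cite{DES} or by residual conditions \cite{dGT}. The best
known class without this property is that of free groups \cite{Higman1951}.

This note concerns the class $\SJ$ of groups having a general abelian series
made of subnormal subgroups. Whether $\SJ$ is countably recognizable was asked
in 2016 as Problem ADV--2B. The question was recently answered by Brescia,
Di Siena, Ingrosso and Trombetti \cite{BDIT}, to whom we refer for its
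history. Our purpose is to give a simpler proof of their result.

\begin{maintheorem}
The class $\SJ$ is not countably recognizable: some group $G\notin\SJ$ has all
of its countable subgroups in $\SJ$.
\end{maintheorem}

The example in \cite{BDIT} is an amalgam with one factor for each pair of
countable ordinals. Most of the work there goes into its countable subgroups,
which are analysed by means of a subgroup theorem for tree products and an
induction on normal height. We take instead
\[
 G=H^{\omega_1}/N,
\]
where $H$ is an $\SJ$-group and $N$ consists of the elements of countable
support. A countable subgroup of $G$ embeds in a Cartesian power of $H$, so it
lies in $\SJ$ whichever $H$ we choose. No amalgams are involved, and the only
task is to choose $H$ so that $G\notin\SJ$.

To this end we build $\SJ$-groups $A_1\leq A_2\leq\cdots$, a perfect subgroup
$P\leq A_1$ and an element $1\neq a\in P$ such that every subnormal subgroup
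of $A_n$ which has defect at most $n$ and contains $a$ also contains $P$. The
group $H$ holds a copy of each $A_n$, later copies acting on earlier ones as
in a wreath product. In $G$ we then find $\aleph_1$ non-trivial elements with
the following property: if a subnormal subgroup of defect at most $n$ contains
$n$ of them, then its derived subgroup contains those $n$ elements too. The
pigeonhole principle now shows that $G\notin\SJ$.

Several ingredients are borrowed. From \cite{BDIT} come the use of injections
of the countable ordinals into the integers, the pigeonhole argument that
plays bounded defect against perfect subgroups, and the idea of iterating
wreath powers to make the defect large. Wreath powers are due to Hall
\cite{Hall}, and were iterated by Kov\'acs and Neumann \cite{KN}.
Lemma~\ref{lem:displace} is the classical commutator argument used in
simplicity proofs (see Higman \cite{Higman1954}), and Lemma~\ref{lem:reduced}
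rests on a standard property of reduced products, familiar from abelian group
theory (see \cite{EM} for background). The new point is the use of a reduced
power in place of the amalgam. Everything we need is proved below.

\section{Preliminaries}

We fix the terminology and prove three elementary lemmas. We write
$x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$, and $X^{(d)}$ denotes the $d$th
derived subgroup of $X$. A subgroup $B$ of $G$ is \emph{subnormal of defect at
most $d$} if there is a chain
\[
 B=B_d\trianglelefteq B_{d-1}\trianglelefteq\cdots\trianglelefteq B_0=G.
\]
This property passes to inverse images under arbitrary homomorphisms.

\begin{definition}
A \emph{complete chain} in a group $G$ is a chain of subgroups that includes
$\{1\}$ and $G$ and is closed under unions and intersections of non-empty
subfamilies. A \emph{jump} is a pair $(U,V)$ of consecutive terms $U<V$. The
chain is a \emph{general abelian series} if $V'\leq U$ for every jump $(U,V)$,
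and an \emph{$\SJ$-series} if, in addition, all its terms are subnormal in
$G$. The groups having an $\SJ$-series form the class $\SJ$.
\end{definition}

Given a complete chain, each $g\neq1$ lies in $V\setminus U$ for exactly one
jump $(U,V)$: here $U$ is the union of the terms that omit $g$, and $V$ is the
intersection of those that contain it. We say that this jump \emph{covers}
$g$. Clearly soluble groups belong to $\SJ$.

\begin{lemma}\label{lem:closure}
The class $\SJ$ has the following closure properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Subgroups of $\SJ$-groups belong to $\SJ$.
\item If $G$ has a complete chain of normal subgroups such that $M/L\in\SJ$
for every jump $(L,M)$, then $G\in\SJ$.
\item Cartesian products of $\SJ$-groups belong to $\SJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Intersecting an $\SJ$-series with a subgroup $K$ gives a complete chain of
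subnormal subgroups of $K$. Its jump covering $1\neq g\in K$ is
$(U\cap K,V\cap K)$, where $(U,V)$ covers $g$ in the original series, and
$(V\cap K)'\leq U\cap K$.

(ii) Into each jump $(L,M)$ insert the inverse image of an $\SJ$-series of
$M/L$. This gives a chain $\mathcal S$ of subnormal subgroups of $G$. Let $X$
be the union or the intersection of a non-empty subfamily of $\mathcal S$.
Then $X$ is comparable with every term of the original chain, so either it is
such a term, or $L<X<M$ for some original jump $(L,M)$. In the second case we
may discard the members of the subfamily not lying between $L$ and $M$ without
changing $X$, and so $X$ is an inserted term. Thus $\mathcal S$ is complete.
Each of its jumps comes from one of the inserted series, so it is an
$\SJ$-series.

(iii) Index the factors by an ordinal $\lambda$. For $\mu\leq\lambda$, take
the normal subgroup of elements whose coordinates below $\mu$ are trivial.
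These subgroups form a complete chain to which (ii) applies.
\end{proof}

The \emph{support} of an element of a Cartesian power is the set of
coordinates at which it is non-trivial. The elements of countable support form
a normal subgroup.

\begin{lemma}\label{lem:reduced}
Let $H\in\SJ$, and let $N$ be the group of elements of countable support in
$H^{\omega_1}$. Then all countable subgroups of $H^{\omega_1}/N$ lie in $\SJ$.
\end{lemma}

\begin{proof}
A countable subgroup has the form $KN/N$ with $K\leq H^{\omega_1}$ countable.
The union $S$ of the supports of the elements of $K\cap N$ is countable.
Hence the restriction map $K\to H^{\omega_1\setminus S}$ has kernel exactly
$K\cap N$. So $KN/N$ embeds in $H^{\omega_1\setminus S}$, and
Lemma~\ref{lem:closure} applies.
\end{proof}

We say that an element $g$ \emph{displaces} a subgroup $X$ if
$[X,X^g]=\{1\}$. In that case, for every $x\in X$,
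\begin{equation}\label{eq:act}
 [g,x]=(x^{-1})^g\,x\quad\text{acts on $X$ by conjugation exactly as $x$ does.}
\end{equation}

\begin{lemma}\label{lem:displace}
Let $B$ be subnormal of defect at most $d$ in a group $G$, and suppose that
some $g\in B$ displaces $X\leq G$. Then $X^{(d)}\leq B$. In particular,
$X\leq B$ if $X$ is perfect.
\end{lemma}

\begin{proof}
Let $B=B_d\trianglelefteq\cdots\trianglelefteq B_0=G$, and suppose that
$X^{(i)}\leq B_i$ for some $i<d$. If $x,y\in X^{(i)}$, then
$[g,x]\in B_{i+1}$, and \eqref{eq:act} gives $[x,y]=[[g,x],y]\in B_{i+1}$.
Hence $X^{(i+1)}\leq B_{i+1}$, and the lemma follows by induction.
\end{proof}

\section{The coordinate group of the construction}

Here we construct the group $H$. The only tool is Hall's wreath power indexed
by $\mathbb Z$, extended by the shift, which we describe explicitly.

Let $A$ be a group and let $\Omega$ be the set of all functions
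$x:\mathbb Z\to A$. Permutations of $\Omega$ act on the right. For $u\in A$
and $i\in\mathbb Z$, define a permutation $u_i$ as follows: if $x(j)=1$ for
all $j>i$, then $u_i$ replaces the entry $x(i)$ by $x(i)u$ and keeps the other
entries; otherwise $u_i$ fixes $x$. For each $i$, the map $u\mapsto u_i$ is an
embedding of $A$. The shift $t$, given by $(xt)(i)=x(i-1)$, satisfies
$u_i^{\,t}=u_{i+1}$. Put
\[
 W=\langle u_i: u\in A,\ i\in\mathbb Z\rangle,
 \qquad T(A)=W\langle t\rangle .
\]
We identify $u$ with $u_0$, so that $A\leq T(A)$ and $u_i=u^{t^i}$.

\begin{lemma}\label{lem:wreath}
Let $A$ be a group.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $1\neq u\in A$ and $i<j$, then $u^{t^j}$ displaces $A^{t^i}$.
\item If $A\in\SJ$, then $T(A)\in\SJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $A^{t^i}$ moves only points of the set
$\Delta=\{x: x(k)=1\text{ for all }k>i\}$, so its conjugate by $u_j$ moves
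only points of $\Delta u_j$. Every point of $\Delta u_j$ has $j$th entry
$u\neq1$. Hence the two sets are disjoint and the two groups commute.

(ii) For $w\in W$ and $x\in\Omega$, define $c_i(w,x)\in A$ by
$(xw)(i)=x(i)\,c_i(w,x)$. Then
\begin{equation}\label{eq:cocycle}
 c_i(vw,x)=c_i(v,x)\,c_i(w,xv)\qquad(v,w\in W).
\end{equation}
For fixed $w$ and every $i$, the element $c_i(w,x)$ depends only on the
entries $x(j)$ with $j>i$. Indeed, this holds for the generators of $W$ and
passes to products by \eqref{eq:cocycle}. In particular, $W$ acts on the set
of truncated sequences $(x(j))_{j>i}$. Let $W_i\trianglelefteq W$ be the
kernel of this action. Then
\[
 W_{i-1}\leq W_i,\qquad \bigcap_i W_i=\{1\},\qquad \bigcup_i W_i=W,
\]
the last because $u_i\in W_i$. If $v\in W_i$, then $c_i(w,xv)=c_i(w,x)$. So,
by \eqref{eq:cocycle}, the map $w\mapsto(c_i(w,x))_{x\in\Omega}$ is a
homomorphism from $W_i$ to the Cartesian power $A^\Omega$, and its kernel is
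$W_{i-1}$. Lemma~\ref{lem:closure} now gives $W_i/W_{i-1}\in\SJ$, then
$W\in\SJ$, and finally $T(A)\in\SJ$, since $T(A)/W$ is cyclic.
\end{proof}

Passing from $T(A)$ down to $A$ shortens subnormal chains by one step.

\begin{lemma}\label{lem:drop}
Let $n\geq1$, and let $B$ be subnormal of defect at most $n+1$ in $T(A)$. If
$B\cap A\neq\{1\}$, then $B\cap A$ is subnormal of defect at most $n$ in $A$.
\end{lemma}

\begin{proof}
Let $B=B_{n+1}\trianglelefteq\cdots\trianglelefteq B_0=T(A)$, and choose
$1\neq b\in B\cap A$. The element $g=b^t$ lies in $B_1$ and displaces $A$. For
$u\in A$, the commutator $[g,u]$ lies in $B_1$ and therefore normalizes $B_2$.
By \eqref{eq:act}, it follows that $u$ normalizes $B_2\cap A$. Hence
\[
 B\cap A=B_{n+1}\cap A\trianglelefteq\cdots\trianglelefteq B_2\cap A
 \trianglelefteq A
\]
is a subnormal chain of length $n$.
\end{proof}

Let $A_0$ be the symmetric group of degree $4$, and let
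$a=(1\,2)(3\,4)$, so that $a\in A_0''$. Put
\[
 A_{n+1}=T(A_n)\quad(n\geq0),\qquad P=\langle a\rangle^{A_1}.
\]
Thus $A_0\leq A_1\leq A_2\leq\cdots$ are countable $\SJ$-groups, and $P$ is
the normal closure of $a$ in $A_1$.

\begin{proposition}\label{prop:depth}
The group $P$ is perfect. If $n\geq1$ and $B$ is a subnormal subgroup of $A_n$
of defect at most $n$ with $a\in B$, then $P\leq B$.
\end{proposition}

\begin{proof}
The normal subgroup $P$ of $A_1=T(A_0)$ contains $a^t$, which displaces $A_0$.
By Lemma~\ref{lem:displace} we have $A_0'\leq P$, whence $a\in A_0''\leq P'$.
Since $P'\trianglelefteq A_1$, this gives $P=P'$.

The second assertion holds for $n=1$ by the definition of $P$, and follows for
all $n$ by induction from Lemma~\ref{lem:drop}.
\end{proof}

Finally, let $D$ be the restricted direct product of the groups $A_n$,
$n\geq1$, with coordinate embeddings $\iota_n:A_n\to D$, and set
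\[
 H=T(D).
\]
By Lemmas~\ref{lem:closure} and~\ref{lem:wreath}(ii), $H\in\SJ$. Using the
shift $t$ of $T(D)$, define embeddings $\varphi_n:A_n\to H$ by
$\varphi_n(u)=\iota_n(u)^{t^n}$. Lemma~\ref{lem:wreath}(i) shows that
\begin{equation}\label{eq:order}
 \varphi_n(a)\ \text{displaces}\ \varphi_m(A_m)
 \qquad\text{whenever } 1\leq m<n.
\end{equation}

\section{The counterexample}

Let $C=H^{\omega_1}$, let $N$ be the group of elements of countable support in
$C$, and put $G=C/N$. By Lemma~\ref{lem:reduced}, the countable subgroups of
$G$ lie in $\SJ$. It remains to see that $G$ does not.

For each $\gamma<\omega_1$, fix an injective map $e_\gamma$ from the countable
set $\{\alpha:\alpha<\gamma\}$ to the positive integers. For
$\alpha<\omega_1$, define $g_\alpha\in C$ by
\[
 g_\alpha(\gamma)=
 \begin{cases}
  \varphi_{e_\gamma(\alpha)}(a)&\text{if }\gamma>\alpha,\\
  1&\text{otherwise.}
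 \end{cases}
\]
The support of $g_\alpha$ is uncountable, so $g_\alpha\notin N$.

\begin{lemma}\label{lem:key}
Let $F\subseteq\omega_1$ have exactly $n\geq1$ elements. Let $V$ be a
subnormal subgroup of $C$ of defect at most $n$ which contains $N$ and every
$g_\alpha$ with $\alpha\in F$. Then $g_\beta\in V'N$ for every $\beta\in F$.
\end{lemma}

\begin{proof}
If $\max F<\gamma<\omega_1$, the numbers $e_\gamma(\alpha)$ with $\alpha\in F$
are $n$ distinct positive integers, so the largest of them is at least $n$.
For $\alpha\in F$, let $I_\alpha$ be the set of those $\gamma>\max F$ for
which the largest is $e_\gamma(\alpha)$. The sets $I_\alpha$ are pairwise
disjoint, and their union has countable complement in $\omega_1$.

Fix $\beta\in F$. For each $\alpha\in F$, define a homomorphism
$\theta_\alpha:P\to C$ by
\begin{equation}\label{eq:theta}
 \theta_\alpha(u)(\gamma)=
 \begin{cases}
  \varphi_{e_\gamma(\beta)}(u)&\text{if }\gamma\in I_\alpha,\\
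  1&\text{otherwise.}
 \end{cases}
\end{equation}
This makes sense because $P\leq A_m$ for all $m\geq1$. The element
$\theta_\alpha(a)$ agrees with $g_\beta$ on $I_\alpha$ and is trivial
elsewhere, so
\begin{equation}\label{eq:split}
 g_\beta\equiv\prod_{\alpha\in F}\theta_\alpha(a)\pmod N.
\end{equation}
Since each $\theta_\alpha(P)$ is perfect, it is enough to prove that
$\theta_\alpha(P)\leq V$ for all $\alpha\in F$.

Suppose first that $\alpha\neq\beta$. For $\gamma\in I_\alpha$ we have
$e_\gamma(\beta)<e_\gamma(\alpha)$, so $g_\alpha(\gamma)$ displaces
$\varphi_{e_\gamma(\beta)}(P)$ by \eqref{eq:order}. At all other coordinates
$\theta_\alpha(P)$ is trivial. Hence $g_\alpha\in V$ displaces
$\theta_\alpha(P)$, and Lemma~\ref{lem:displace} gives
$\theta_\alpha(P)\leq V$.

As $g_\beta\in V$ and $N\leq V$, it now follows from \eqref{eq:split} that
$\theta_\beta(a)\in V$. For $\gamma\in I_\beta$ we have
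$e_\gamma(\beta)\geq n$, so formula \eqref{eq:theta} extends $\theta_\beta$ to
a homomorphism $A_n\to C$. The inverse image of $V$ under this homomorphism is
subnormal of defect at most $n$ in $A_n$ and contains $a$. By
Proposition~\ref{prop:depth} it contains $P$, that is,
$\theta_\beta(P)\leq V$.
\end{proof}

\begin{proposition}\label{prop:notSJ}
The group $G$ has no $\SJ$-series.
\end{proposition}

\begin{proof}
Assume that it has one, and let $(U_\alpha/N,V_\alpha/N)$ be the jump covering
$g_\alpha N$. Each $V_\alpha$ is subnormal in $C$. As there are uncountably
many indices, there is an $n\geq1$ such that $V_\alpha$ has defect at most $n$
for infinitely many $\alpha$. Let $F$ consist of $n$ such indices, and choose
$\beta\in F$ with $V_\beta$ largest. Then $V_\beta$ contains $g_\alpha$ for
every $\alpha\in F$, and Lemma~\ref{lem:key} yields
\[
 g_\beta\in V_\beta'N\leq U_\beta .
\]
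This is impossible, because $(U_\beta/N,V_\beta/N)$ covers $g_\beta N$.
\end{proof}

Lemma~\ref{lem:reduced} and Proposition~\ref{prop:notSJ} together prove the
Main Theorem.

\begin{remark}
The proof also gives an example of the least possible cardinality, $\aleph_1$.
Let $C_0\leq C$ be generated by $N$, the elements $g_\alpha$, and the
countable groups $\theta_\alpha(P)$ and $\theta_\beta(A_n)$ that occur in the
proof of Lemma~\ref{lem:key}, for all choices of $F$ and
$\alpha,\beta\in F$. Then $|C_0/N|\leq\aleph_1$, and the last two proofs
remain valid with $C_0$ in place of $C$. Hence the subgroup $C_0/N$ of $G$ is
not in $\SJ$, while all its countable subgroups are.
\end{remark}

\end{document}
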